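\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\CC{\mathbb{C}}\newcommand\RR{\mathbb{R}}\newcommand\ZZ{\mathbb{Z}}
\newcommand\PP{\mathbb{P}}
\newcommand\Oc{{\mathcal O}}\newcommand\Li{{\mathcal L}}
\newcommand\Fc{{\mathcal F}}\newcommand\Ic{{\mathcal I}}\newcommand\Jc{{\mathcal J}}
\newcommand\Sc{{\mathcal S}}\newcommand\Dc{{\mathcal D}}
\newcommand\gf{{\mathfrak g}}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ho}{H}\DeclareMathOperator{\Res}{Res}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}

\begin{document}

\title{Tensor invariants in type $E$ from Horn inequalities\\ of root subsystems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Psi$ be a subsystem of $E_6$, $E_7$ or $E_8$ whose components have type $A$. Under an explicit condition on each component, we show that weights that satisfy the Horn inequalities of $\Psi$, and whose sum lies in the ambient root lattice, give a nonzero tensor invariant. The sum need not lie in the root lattice of $\Psi$. This extends the Parthasarathy--Ranga Rao--Varadarajan theorem and proves new cases of the Kapovich--Millson saturation conjecture, but not the whole conjecture. The proof uses a flow on configurations of flags which exists whenever there is no invariant. We also answer a question of Francone and Ressayre on descents.
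\end{abstract}

\section{Introduction}

Let $\gf$ be a simply laced complex simple Lie algebra, with root system $\Phi$, root lattice $Q$ and weight lattice $P$. Roots have square length $2$, and we identify weights with coweights. For $\mu\in P$, dominant or not, $V(\mu)$ denotes the irreducible module having $\mu$ as an extremal weight.

The saturation conjecture of Kapovich and Millson \cite{KM1} predicts that, if $\mu_1+\mu_2+\mu_3\in Q$, then $V(\mu_1)\otimes V(\mu_2)\otimes V(\mu_3)$ has a nonzero invariant as soon as $(\mu_1,\mu_2,\mu_3)$ lies in the eigencone. The last condition means that the three corresponding orbits of a compact form contain points with sum zero.

The eigencone contains that of every root subsystem $\Psi\subset\Phi$. The lattice $\ZZ\Psi$, however, can be smaller than $Q\cap\RR\Psi$. If the sum of the weights lies in the second lattice but not in the first, the subgroup attached to $\Psi$ has no invariant at these weights, because of its center. The conjecture still predicts one for $\gf$. This paper gives a method for producing such invariants.

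\medskip

Let $\Psi\subset\Phi$ be a root subsystem whose irreducible components have type $A$. Let $\mu_1,\dots,\mu_n\in P$ satisfy
\begin{equation}\label{eq:sum}
\mu_1+\dots+\mu_n\in Q\cap\RR\Psi .
\end{equation}
Identify the span of a component $\Psi'$ of type $A_{N-1}$ with the vectors of $\RR^N$ of sum zero, and let $\mu_i'$ be the orthogonal projection of $\mu_i$ to it. We say that $(\mu_i)$ satisfies the \emph{Horn condition for $\Psi$} if, for every component, the $\mu'_i$ are the spectra of Hermitian matrices with sum zero. The \emph{class} of $\Psi'$ is the integer $d\in\{0,\dots,N-1\}$ such that
$$
\mu_1'+\dots+\mu_n'\in\omega_d+\ZZ\Psi',
$$
where $\omega_d$ is the $d$-th fundamental weight of $\Psi'$ and $\omega_0=0$. The component is \emph{admissible} if $d=0$, or if some $\mu_i'$ has distinct coordinates and one of the following holds:
\begin{enumerate}
\item[(a)] $d=1$ or $d=N-1$;
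\item[(b)] $N=4$;
\item[(c)] $n=3$ and some $\mu'_j$ has $N-1$ equal coordinates.
\end{enumerate}

\begin{theo}\label{th:main}
Let $\Phi$ have type $E_6$, $E_7$ or $E_8$. Assume \eqref{eq:sum} and the Horn condition for $\Psi$, and assume that every component of $\Psi$ is admissible. Then
$$
\bigl(V(\mu_1)\otimes\dots\otimes V(\mu_n)\bigr)^{\gf}\neq\{0\}.
$$
\end{theo}

Section~\ref{sec:cons} lists some consequences, including a Pieri rule for $E_8$ in which one may add thirds of boxes.

\medskip

Saturation was proved in type $A$ by Knutson and Tao \cite{KT}, with other proofs in \cite{DW,Be}. It was checked for $D_4$ in \cite{KKM} and for $D_5$, $D_6$ in \cite{Ki}, and the recent preprint \cite{OA} treats all of type $D$. For $E_6$, $E_7$, $E_8$, the general theorem of \cite{KM2} gives invariants after dilation by $36$, $144$, $3600$.

For $\Psi=\emptyset$ and $n=3$, Theorem~\ref{th:main} is the Parthasarathy--Ranga Rao--Varadarajan theorem, due to Kumar \cite{Ku} and Mathieu \cite{Ma}. See \cite{MPR} for an extension in the direction of one root. Francone and Ressayre \cite{FR} determine the minimal regular faces of the eigencone, and obtain saturation on these faces from that theorem. When $\Psi$ has maximal rank, our Horn condition defines a cone of full dimension.

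We do not prove the saturation conjecture in type $E$. Theorem~\ref{th:main} says nothing about weights outside the cones attached to such subsystems, and we cannot remove the admissibility hypothesis, although for $n=3$ the conjecture predicts that it is superfluous.

\medskip

The proof has two parts. The first is valid in all simply laced types. To a configuration $x$ of $n$ flags we attach a principal bundle $E(x)$ on $\PP^1$, trivialized away from $n$ points (Section~\ref{sec:bundles}). If one of these bundles is trivial, there is an invariant. Otherwise we get the following constraint, in which $\theta$ is the highest root and $K$ is the canonical bundle of $\PP^1$.

\begin{theo}\label{th:flow}
Let $\mu_1+\dots+\mu_n\in Q$, and assume that no bundle $E(x)$ is trivial. Let $x$ be such that $E(x)$ has splitting type $\theta$, and let $f(z)\,dz$ span $\Ho^0(\ad E(x)\otimes K)$. Then the degrees in $t$ of the differential operators
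$$
\Bigl(\frac d{dz}+t\,\ad f(z)\Bigr)^k,\qquad k\geq 0,
$$
are bounded independently of $k$.
\end{theo}

The second part shows that this constraint fails for general flags coming from the subgroup attached to $\Psi$.

\section{Some consequences of Theorem~\ref{th:main}}\label{sec:cons}

In the three corollaries below, $\Phi$ has type $E$. They are proved in Section~\ref{sec:cor}.

\subsection{Orthogonal roots}

\begin{coro}\label{cor:frame}
Let $\beta_1,\dots,\beta_8$ be pairwise orthogonal roots of $E_8$, and let $\mu_1,\dots,\mu_n\in P$. Assume that, for every $k$, each of the numbers $|\langle\mu_i,\beta_k\rangle|$ is at most the sum of the others. Then $V(\mu_1)\otimes\dots\otimes V(\mu_n)$ has a nonzero invariant.
\end{coro}

None of the eight parity conditions of the Clebsch--Gordan rule is required.

\subsection{Components of small rank}

\begin{coro}\label{cor:small}
Assume \eqref{eq:sum} and the Horn condition for $\Psi$. There is a nonzero invariant in each of the following cases.
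\begin{enumerate}
\item[(i)] We have $n=3$, and the components of $\Psi$ have rank at most $2$.
\item[(ii)] The components of $\Psi$ have rank at most $3$, and $\mu_1$ is orthogonal to no root of $\Psi$.
\end{enumerate}
\end{coro}

Case (i) applies to $A_2^4\subset E_8$, and case (ii) to $A_3^2\times A_1\subset E_7$. In (ii), all the weights may be singular for $\Phi$.

\subsection{A fractional Pieri rule}

Realize the lattice $E_8$ as the set of vectors of $(\frac13\ZZ)^9$ with sum zero whose coordinates are congruent modulo $\ZZ$.

\begin{coro}\label{cor:pieri}
Let $c\in\frac13\ZZ$ be positive and set $\mu=(8c,-c,\dots,-c)$. Let $\lambda,\nu$ be lattice vectors such that $\lambda_1>\dots>\lambda_9$ and
$$
\nu_1+c\geq\lambda_1\geq\nu_2+c\geq\lambda_2\geq\dots\geq\nu_9+c\geq\lambda_9 .
$$
Then $V(\nu)$ occurs in $V(\lambda)\otimes V(\mu)$.
\end{coro}

The Pieri rule for $\mathrm{SL}_9$ would require the numbers $\nu_k+c-\lambda_k$ to be integers.

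\subsection{A question on descents}

This remark is independent of the rest of the paper. Write $\Phi(w)$ for the inversion set of a Weyl group element $w$, write $d(w)$ for its number of left descents, and set $w^\vee=w_0w$. Suppose that $\Phi^+=\Phi(w_1^\vee)\sqcup\Phi(w_2^\vee)\sqcup\Phi(w_3^\vee)$. In \cite[Section~2.2]{FR} it is asked whether $d(w_1^\vee)+d(w_2^\vee)$ always equals $d(w_1w_2^{-1})$ or $d(w_2w_1^{-1})$, and this is verified up to rank $5$.

It fails in type $A_6$. In one-line notation, take
$$
a=w_1^\vee=2345716,\qquad b=w_2^\vee=2413567,\qquad w_3=ab=3524716 .
$$
Then $\Phi(w_3)=\Phi(a)\sqcup\Phi(b)$ and $d(a)+d(b)=4$. The permutation $ab^{-1}=4253716$ has three left descents and three right descents. Since $w_1w_2^{-1}=w_0ab^{-1}w_0$, we get $d(w_1w_2^{-1})=d(w_2w_1^{-1})=3$.

\section{Overview of the proof of Theorem~\ref{th:main}}

\begin{enumerate}
\item[A.] If some $E(x)$ is trivial, the configurations with nontrivial bundle support an invariant divisor whose equation is the desired tensor invariant (Proposition~\ref{prop:theta}).
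\item[B.] If no $E(x)$ is trivial, the form $f\,dz$ has no residues. Its primitive defines a flow on configurations. Integrating this flow gives a rational solution of $g^{-1}dg=t f\,dz$, which proves Theorem~\ref{th:flow}.
\item[C.] For each component of $\Psi$, general flags give the vector bundle $\Oc(1)^d\oplus\Oc^{N-d}$. Admissibility controls the derivatives of its positive part.
\item[D.] Combining the components gives, with one exception treated separately, a bundle $E(x)$ which is trivial or has type $\theta$.
\item[E.] In the second case, the leading part of $\frac d{dz}+t\ad f$ in a suitable frame is not nilpotent. This contradicts step B.
\end{enumerate}

\section{Bundles attached to flags}\label{sec:bundles}

Here and in the next section, $\gf$ is any simply laced simple Lie algebra and $\sum\mu_i\in Q$. Let $G$ be its adjoint group and $T$ a maximal torus. The cocharacter lattice of $T$ is $P$. We write $\gf_0$ for its Lie algebra.

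\subsection{The construction}

Let $P_i\subset G$ be the parabolic subgroup with Lie algebra $\bigoplus_{\langle\alpha,\mu_i\rangle\geq0}\gf_\alpha$, and set $X=\prod_i G/P_i$. Fix distinct points $z_1,\dots,z_n\in\CC$.

For $x=(g_iP_i)\in X$, let $E(x)$ be the $G$-bundle on $\PP^1$ which is trivial away from the $z_i$ and has the local frame $g_i\,(z-z_i)^{-\mu_i}$ at $z_i$. It depends only on $x$, because $(z-z_i)^{\mu_i}p\,(z-z_i)^{-\mu_i}$ is regular at $z_i$ for $p\in P_i$. These bundles form a $G$-equivariant family over $X$. The germs at $z_i$ of sections of $\ad E(x)$ are the series
\begin{equation}\label{eq:lattice}
\sum_k a_k(z-z_i)^k,\qquad a_k\in \Ad(g_i)\bigoplus_{\langle\alpha,\mu_i\rangle\geq-k}\gf_\alpha .
\end{equation}

By Grothendieck's theorem \cite{Gr}, a principal bundle on $\PP^1$ under a connected reductive group reduces to a maximal torus. It is classified by a cocharacter $\xi$ up to the Weyl group, called its \emph{type}. For $G$ we then have $\ad E=\bigoplus_\alpha\gf_\alpha\otimes\Oc(\langle\alpha,\xi\rangle)$. The type of $E(x)$ lies in $Q$, since its class in $P/Q$ is that of $\sum\mu_i$.

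Let $\mathcal B$ be the smooth stack of $G$-bundles with type in $Q$. The stratum of a dominant type $\xi$ has normal space $\Ho^1(\ad E)$, of dimension $\sum_{\alpha>0}\max(0,\langle\alpha,\xi\rangle-1)$. Recall that an element of $Q$ whose pairings with all roots lie in $\{0,\pm1\}$ is zero. Applying this to $\xi$ and to $\xi-\theta$, we see that the codimension is $0$ only for $\xi=0$, and is $1$ only for $\xi=\theta$. Let $\Theta\subset\mathcal B$ be the closure of the stratum of type $\theta$. It is a reduced Cartier divisor.

\subsection{From a trivial bundle to an invariant}

The next statement rests on the known relation between determinant line bundles and the Dynkin index \cite{KNR,Fa}. We include the computation.

\begin{prop}\label{prop:theta}
If $E(x)$ is trivial for some $x\in X$, then $V(\mu_1)\otimes\dots\otimes V(\mu_n)$ has a nonzero invariant.
\end{prop}

\begin{proof}
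The bundle $\ad E(-1)$ has Euler characteristic zero. Hence the line bundle $\Dc=\det\Ho^1\otimes(\det\Ho^0)^{-1}$ on $\mathcal B$ has a canonical section, which vanishes exactly at the nontrivial bundles. Its divisor is $k\Theta$ for some $k$. If $h$ is the Coxeter number, $T$ acts on the fiber of $\Dc$ at the split bundle of type $\xi$ with weight
\begin{equation}\label{eq:weight}
-\sum_{\alpha\in\Phi}\langle\alpha,\xi\rangle\alpha=-2h\,\xi .
\end{equation}
The bundle of type $\theta$ has a $T$-equivariant versal deformation over the line $\gf_{-\theta}\otimes\Ho^1(\Oc(-2))$, whose coordinate function has weight $\theta$. The canonical section is invariant, so \eqref{eq:weight} gives $k=2h$.

Let $\Li$ be the line bundle on $X$ with $\Ho^0(X,\Li)=\bigotimes_iV(\mu_i)^*$ given by the Borel--Weil theorem. By \eqref{eq:weight}, the pullback of $\Dc$ has weight $-2h\sum w_i\mu_i$ at the fixed point $(w_iP_i)$. Varying the $w_i$ separately shows that this pullback is $\Li^{2h}$.

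By hypothesis, $\Theta$ pulls back to an effective divisor $\Theta_X$, possibly zero. We have $\Oc(2h\Theta_X)\simeq\Li^{2h}$, and $\operatorname{Pic}(X)$ has no torsion, so $\Oc(\Theta_X)\simeq\Li$. The divisor $\Theta_X$ is $G$-stable. Its equation therefore spans a one-dimensional, hence trivial, submodule of $\Ho^0(X,\Li)$.
\end{proof}

\section{Proof of Theorem~\ref{th:flow}}

Assume that no $E(x)$ is trivial. By semicontinuity of $\dim\Ho^1(\ad E)$, the set $X^\theta$ of points where $E(x)$ has type $\theta$ is open. The spaces $\Ho^0(\ad E(x)\otimes K)$ form a line bundle on $X^\theta$. Let $\hat X$ be its total space. We regard its points as pairs $(x,\varphi)$, where $\varphi$ is a $\gf$-valued rational form with poles only at the $z_i$.

\subsection{A vector field}

Let $(x,\varphi)\in\hat X$. The variety $X$ is reduced and maps into $\Theta$, so the Kodaira--Spencer map $T_xX\to\Ho^1(\ad E(x))$ is zero. Moving $x_i$ by $a\in\gf$ gives the class of the constant cocycle $a$ on a punctured disc around $z_i$. Its Serre pairing with $\varphi$ is $\Res_{z_i}(a,\varphi)$. Therefore all residues of $\varphi$ vanish.

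Write $\varphi=d\psi$, with $\psi$ rational and $\psi(\infty)=0$. Let $c_i\in\gf$ be the constant term of $\psi$ at $z_i$. The subspaces in \eqref{eq:lattice} increase with $k$, so termwise integration shows that
\begin{equation}\label{eq:regular}
\psi-c_i\ \text{ is a germ of section of $\ad E(x)$ at $z_i$.}
\end{equation}
Over $\CC[\epsilon]/(\epsilon^2)$ we have $1+\epsilon\psi=(1+\epsilon c_i)(1+\epsilon(\psi-c_i))$. By \eqref{eq:regular}, $1+\epsilon\psi$ is an isomorphism from $E(x)$ to the bundle attached to the flags $(1+\epsilon c_i)x_i$. It takes $\varphi$ to $\varphi+\epsilon[\psi,\varphi]$. Hence
$$
\dot x_i=c_i\cdot x_i,\qquad\dot\varphi=[\psi,\varphi]
$$
defines an algebraic vector field on $\hat X$.

\subsection{Integration}

Let $(x(t),\varphi_t)$ be the integral curve through $(x,\varphi)$, for small complex $t$, and let $\psi_t$ and $c_i(t)$ be the associated data. For $z\in\PP^1\setminus\{z_1,\dots,z_n\}$, define $g(z,t)\in G\subset\mathrm{SL}(\gf)$ by
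$$
\partial_tg=(\ad\psi_t)\,g,\qquad g(z,0)=1 .
$$
Then $g$ is holomorphic, $g(\infty,t)=1$, and $\varphi_t=g\cdot\varphi$. Moreover
$$
\partial_t(g^{-1}dg)=g^{-1}(\ad d\psi_t)\,g=\ad\varphi,
$$
where $d$ is the differential in $z$. Thus
\begin{equation}\label{eq:ode}
g^{-1}dg=t\,\ad\varphi .
\end{equation}

We now bound the poles of $g$. Define $g_i(t)\in G$ by $\dot g_i=(\ad c_i(t))g_i$, starting from a representative of $x_i$. Then $x_i(t)=g_i(t)P_i$. Set
$$
\tilde g=(z-z_i)^{\mu_i}\,g_i(t)^{-1}\,g(z,t)\,g_i(0)\,(z-z_i)^{-\mu_i}.
$$
We have $\tilde g=1$ at $t=0$, and $(\partial_t\tilde g)\tilde g^{-1}$ is $\ad(\psi_t-c_i(t))$ written in the local frame of $E(x(t))$. By \eqref{eq:regular}, it is holomorphic at $z_i$, and so is $\tilde g$. Therefore $g(\cdot,t)$ has a pole of order at most $M=2\max_{i,\alpha}|\langle\alpha,\mu_i\rangle|$ at $z_i$.

\subsection{Conclusion}

For small $t$ we can thus write $g=R(z)/\prod_i(z-z_i)^M$, where $R$ is a matrix polynomial of degree $nM$ with leading coefficient the identity. The equation $dg=t\,g\,\ad\varphi$ is a finite linear system for the remaining coefficients of $R$, and its entries are polynomials in $t$. For each $t$ it has at most one solution, because $\infty$ is a regular point of the differential equation. For all small $t$ it has a solution. By Cramer's rule, these coefficients are rational functions of $t$.

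Since $\det g=1$, the entries of $g$ and $g^{-1}$ belong to $\CC(z)\otimes\CC(t)$. If $\varphi=f\,dz$, then \eqref{eq:ode} gives
$$
\Bigl(\frac d{dz}+t\,\ad f\Bigr)^k=g^{-1}\circ\frac{d^k}{dz^k}\circ g .
$$
Differentiation in $z$ does not increase the order of growth at $t=\infty$. The degree in $t$ of the left side is therefore at most the sum of the orders of growth of $g$ and $g^{-1}$. \qed

\section{Filtered vector spaces}

\subsection{Notation}

Let $V$ be a vector space with decreasing $\ZZ$-filtrations $F_1,\dots,F_n$. The \emph{weights} of $F_i$ are the integers $a$, with multiplicity $\dim F_i^a/F_i^{a+1}$. The sum of the weights of all the filtrations is $\deg V$. Subspaces and quotients carry the induced filtrations. Once the weights are fixed, the tuples of filtrations form a product of flag varieties $\Fc_V$.

Let $E(V)$ be the vector bundle of $V$-valued functions which are regular away from the $z_i$ and have an expansion $\sum_kv_k(z-z_i)^k$ with $v_k\in F_i^{-k}$. It has degree $\deg V$. Let $\Gamma(V)$ be the space of its global sections vanishing at $\infty$, so that $\Gamma(V)\simeq\Ho^0(E(V)(-1))$. A subspace $S$ gives an exact sequence $0\to E(S)\to E(V)\to E(V/S)\to0$. By Riemann--Roch,
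\begin{equation}\label{eq:les}
\dim\Gamma(V)\geq\deg S+\dim\Gamma(V/S).
\end{equation}
The \emph{span} of a section is the subspace generated by its values.

\subsection{A dimension count}

We use the following theorem of Eisenbud and Harris \cite[Theorem~2.3]{EH}. In the Grassmannian of $r$-dimensional subspaces of $\Ho^0(\PP^1,\Oc(m))$, prescribe the vanishing sequences $o_{i1}<\dots<o_{ir}$ at finitely many distinct points. The resulting locus is empty or has codimension $\sum_{i,j}(o_{ij}-j+1)$.

\begin{lemma}\label{lem:count}
Fix weights on a vector space $S$. The variety of pairs $(F,s)$, where $F\in\Fc_S$ and $s\in\Gamma(S)$ spans $S$, has dimension at most $\dim\Fc_S+\deg S$.
\end{lemma}

\begin{proof}
Let $r=\dim S$. The coordinates of $s$ generate an $r$-dimensional space of functions. Fix its pole orders $b_{i1}>\dots>b_{ir}$ at each $z_i$; these may be negative, and there are finitely many choices. Apply the Eisenbud--Harris theorem to the functions vanishing at $\infty$ with poles of bounded order at the $z_i$, and add $r^2$ for the choice of a basis. The sections $s$ with these pole orders form a variety of dimension at most $\sum_i\bigl(\binom r2+\sum_jb_{ij}\bigr)$.

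Fix $s$ and $i$, and drop $i$ from the notation. Let $a_1\geq\dots\geq a_r$ be the weights of $F$. The coefficients $e_j$ of $(z-z_i)^{-b_j}$ in $s$ form a basis of $S$, and we need $e_j\in F^{b_j}$. This forces $a_j\geq b_j$. Since $\mathrm{GL}(S)$ is transitive on bases, the filtrations with this property have codimension
$$
\sum_j\operatorname{codim}F^{b_j}=\sharp\{(j,l):b_j>a_l\}.
$$
For each $l$, at most $a_l-b_l$ of the distinct integers $b_1,\dots,b_{l-1}$ are at most $a_l$. So this codimension is at least $\binom r2-\sum_l(a_l-b_l)$. Summing over $i$ gives the bound.
\end{proof}

The next proof follows the induction of Schofield \cite{Sch}, as used in \cite{DW,Be}. Lemma~\ref{lem:count} replaces the genericity of one of the two representations.

\begin{prop}\label{prop:generic}
Let $F\in\Fc_V$ be general and set $k=\dim\Gamma(V)$.
\begin{enumerate}
\item[(i)] We have $k=\max_{S\subset V}\deg S$.
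\item[(ii)] Assume that $k>0$ and that some $F_i$ has distinct weights. If the span of a general section has dimension $r$, then $V$ has an $r$-dimensional subspace of degree at least $k$.
\end{enumerate}
\end{prop}

\begin{proof}
We argue by induction on $\dim V$. By \eqref{eq:les}, $k\geq\deg S$ for every $S$, so we may assume $k>0$.

The pairs $(F,s)$, with $F$ general and $s\in\Gamma(V)$, form an irreducible variety $\Ic$ of dimension $\dim\Fc_V+k$. Replace it by a $\mathrm{GL}(V)$-stable open subset on which the dimension $r$ and the weights of the span $S$ of $s$ are constant. Let $\Jc$ be the variety of all pairs $(F,S)$ with these numerical data. It is a homogeneous bundle over the Grassmannian, and its fiber over $S$ is a bundle of affine spaces over $\Fc_S\times\Fc_{V/S}$. In particular it is irreducible. Set $e=\dim\Jc-\dim\Fc_V$.

By Lemma~\ref{lem:count}, the variety $\Ic'$ of triples $(F,S,s)$, with $(F,S)\in\Jc$ and $s\in\Gamma(S)$ spanning $S$, has dimension at most $\dim\Jc+\deg S$. It contains $\Ic$, so $k\leq\deg S+e$.

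The fibers of $\Jc\to\Fc_V$ have dimension at least $e$ at each point. Their tangent vectors at $S$ are linear maps $u:S\to V/S$ preserving all the filtrations. Since $s$ spans $S$, the map $u\mapsto u\circ s$ embeds the space of such maps in $\Gamma(V/S)$. With \eqref{eq:les}, we get
\begin{equation}\label{eq:chain}
k\leq\deg S+e\leq\deg S+\dim\Gamma(V/S)\leq k .
\end{equation}
Equality holds throughout, so $\Ic$ is dense in a component of $\Ic'$. The conditions defining $\Ic'$ do not involve the filtrations of $V/S$. These filtrations are therefore general at a general point of $\Ic$. By induction, $V/S$ has a subspace of degree $\dim\Gamma(V/S)$. Its preimage in $V$ has degree $k$, which proves (i).

For (ii), let $F_i$ have distinct weights. Consider a closed irreducible subvariety $Y$ of the Grassmannian, of positive dimension, whose general point has degree $\delta$. This general point lies in some Schubert cell for the complete flag $F_i$. The complement of that cell in $Y$ is the zero set of a Pl\"ucker coordinate, so it is nonempty of pure codimension one. On it, the contribution of $F_i$ to the degree increases by at least one. The other contributions do not decrease, by semicontinuity. Repeating the argument, we find in $Y$ a subspace of degree at least $\delta+\dim Y$.

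Apply this to the closure of a component of the fiber of $\Jc\to\Fc_V$. We get an $r$-dimensional subspace of degree at least $\deg S+e$, which equals $k$ by \eqref{eq:chain}.
\end{proof}

\subsection{The bundle of an admissible component}

Consider a component of $\Psi$ of type $A_{N-1}$ and class $d$. Add a scalar to each $\mu_i'$ so as to obtain integer vectors, the sum of all their entries being $d$. Give $V=\CC^N$ general filtrations with these weights.

The Horn condition implies that
\begin{equation}\label{eq:ss}
\deg S\leq\frac dN\dim S\qquad\text{for every subspace }S\subset V .
\end{equation}
Indeed, take Hermitian matrices $A_i$ with these spectra and with sum $\frac dN\mathrm{Id}$, and filter $V$ by their eigenvalues. Using an orthonormal basis of $S$ adapted to $F_i$, we see that the contribution of $F_i$ to $\deg S$ is at most the trace of the compression of $A_i$ to $S$. So \eqref{eq:ss} holds for these filtrations, and it is an open condition.

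Primes now denote derivatives in $z$.

\begin{prop}\label{prop:frames}
We have $E(V)\simeq\Oc(1)^d\oplus\Oc^{N-d}$. Assume that $d>0$ and that the component is admissible. Let $\Sc\subset V\otimes\CC(z)$ be the generic fiber of $\Oc(1)^d$. Then one of the following holds:
\begin{enumerate}
\item[(i)] $\Sc=\langle u,u',\dots,u^{(d-1)}\rangle$, where $u,u',\dots,u^{(N-1)}$ is a basis of $V\otimes\CC(z)$;
\item[(ii)] $N=4$ and $\Sc=\langle s_1,s_2\rangle$, where $s_1,s_2,s_1',s_2'$ is a basis of $V\otimes\CC(z)$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{eq:ss} and Proposition~\ref{prop:generic}(i), $\dim\Ho^0(E(V)(-1))=d$. Hence $\Ho^1(E(V)(-1))=0$. Subtracting $1$ from the weights of $F_1$ gives in the same way $\Ho^0(E(V)(-2))=0$. This determines the splitting.

Now assume that $d>0$ and that the component is admissible. By \eqref{eq:ss}, no proper subspace has degree at least $d$. By Proposition~\ref{prop:generic}(ii), a general element of $\Gamma(V)\subset\Sc$ spans $V$. So $\Sc$ lies in no constant hyperplane.

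The same reasoning applies to $V^*$, with the weights of one filtration increased by $1$. Its bundle is $E(V)^*(1)$, whose positive part is the annihilator of $\Sc$. So $\Sc$ contains no nonzero constant vector.

Let $\sigma:\Sc\to(V\otimes\CC(z))/\Sc$ be the linear map induced by differentiation. In case (a), it has rank at most one. In case (b), either it has rank at most one or (ii) holds. Consider case (c). The differential is a logarithmic connection on $E(V)$, whose residue at $z_j$ is semisimple with eigenvalues the opposites of the weights of $F_j$. Since $K(z_1+z_2+z_3)\simeq\Oc(1)$, the map $\sigma$ comes from a morphism $\Oc(1)^d\to\Oc(1)^{N-d}$, which has constant rank. At $z_j$ it is induced by the residue, which is a scalar plus an operator of rank at most one. So again $\sigma$ has rank at most one.

It remains to prove (i) when the rank is at most one. Set $\Sc_{-1}=\Sc+\Sc'$, $\Sc_0=\Sc$ and $\Sc_{k+1}=\{s\in\Sc_k:s'\in\Sc_k\}$ for $k\geq0$. Differentiation embeds $\Sc_k/\Sc_{k+1}$ in $\Sc_{k-1}/\Sc_k$, so all these quotients have dimension at most one. A subspace stable under differentiation is generated by constant vectors. Hence $\Sc_{k+1}=\Sc_k$ only if $\Sc_k=0$, and $\dim\Sc_k=d-k$ for $0\leq k\leq d$.

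If $u$ generates $\Sc_{d-1}$, then $u,\dots,u^{(d-1)}$ is a basis of $\Sc$. The coordinates of $u$ are linearly independent over $\CC$, since $\Sc$ lies in no constant hyperplane. So their Wronskian is nonzero.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}

Let $\gamma$ be the sum, over the components of $\Psi$, of the weights $\omega_d$ given by their classes. By \eqref{eq:sum}, we have $\sum\mu_i-\gamma\in\ZZ\Psi$, so $\gamma\in Q$.

\subsection{The case when $\gamma$ is zero or a root}

\begin{prop}\label{prop:root}
Let $\Phi$ be any irreducible simply laced root system, and keep the other hypotheses of Theorem~\ref{th:main}. If $\gamma\in\Phi\cup\{0\}$, then some $E(x)$ is trivial.
\end{prop}

\begin{proof}
Let $H\subset G$ be generated by $T$ and the root subgroups of $\Psi$. Let $\tilde H\to H$ be the natural morphism from the product of the groups $\mathrm{SL}_N$ attached to the components. Take general elements $h_i\in\tilde H$ and set $x=(h_iP_i)$.

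\medskip\noindent\underline{The type of $E(x)$.}
The bundle $E(x)$ comes with a reduction to $H$, of some type $\xi$. A character $\chi$ of $H$ gives a line bundle of degree $\langle\chi,\sum\mu_i\rangle=0$, so $\xi\in\RR\Psi$. For each component, the associated $\mathrm{PGL}_N$-bundle is the projectivization of the bundle of Proposition~\ref{prop:frames}. Hence $\xi$ is conjugate to $\gamma$ under the Weyl group of $H$. If $\gamma=0$, we are done.

Assume that $\gamma$ is a root and that no bundle of the family is trivial. Then $E(x)$ has type $\theta$. Let $f\,dz$ span $\Ho^0(\ad E(x)\otimes K)$. We shall contradict Theorem~\ref{th:flow}.

\medskip\noindent\underline{A frame.}
Work on a small general disc. The reduction of type $\gamma$ to $T$ is represented there by a holomorphic map $\kappa$ to $\tilde H$. In each factor, the first $d$ columns of $\kappa$ span $\Sc$, and
\begin{equation}\label{eq:line}
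f(z)\in\Ad(\kappa(z))\,\gf_\gamma .
\end{equation}
If $\alpha\in\Psi$ and $\langle\alpha,\gamma\rangle\geq0$, then $[\gf_\alpha,\gf_\gamma]=0$. So \eqref{eq:line} holds for \emph{every} $\kappa$ whose first $d$ columns span $\Sc$ in each factor.

Choose $\kappa=1$ in the factors of class zero. In the others, take the basis given by Proposition~\ref{prop:frames}, multiplied by a scalar function so that its determinant is $1$. Attach to these factors a set of roots and a grading, as follows:
$$
\begin{array}{lll}
\text{case (i):}&\{\varepsilon_{k+1}-\varepsilon_k:1\leq k<N\},&\operatorname{diag}(N,N-1,\dots,1);\\[2pt]
\text{case (ii):}&\{\varepsilon_3-\varepsilon_1,\ \varepsilon_4-\varepsilon_2\},&\operatorname{diag}(1,1,0,0).
\end{array}
$$
Let $\Pi\subset\Psi$ be the union of these sets, and let $\eta\in\RR\Psi$ be the sum of the traceless parts of these diagonal matrices. Then $\langle\beta,\eta\rangle=-1$ for $\beta\in\Pi$. Up to a scalar matrix, $\kappa^{-1}\kappa'$ is a companion matrix in case (i) and a block companion matrix in case (ii). In the frame $\kappa$, the operator $\frac d{dz}+t\ad f$ therefore becomes
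\begin{equation}\label{eq:frame}
\nabla=\frac d{dz}+\ad b(z)+\ad Y,\qquad Y=\sum_{\beta\in\Pi}e_\beta+t\,c(z)\,e_\gamma .
\end{equation}
Here the $e_\alpha$ are nonzero root vectors, $c$ is a nonzero holomorphic function, and $b$ takes values in $\bigoplus_{\langle\alpha,\eta\rangle\geq0}\gf_\alpha$.

\medskip\noindent\underline{The element $Y$ is not nilpotent.}
This is the argument for Kostant's cyclic elements \cite{Ko}. The roots of $\Pi$ are linearly independent, and distinct elements of $\Pi\cup\{\gamma\}$ have nonpositive pairing. In particular, their difference is not a root. We also have
$$
\gamma+\sum_{\beta\in\Pi}m_\beta\beta=0\qquad\text{with all }m_\beta>0 .
$$
In case (i), this is because a fundamental weight is a positive combination of all the simple roots. In case (ii), both coefficients are $\frac12$.

Fix a compact real form adapted to $T$, write $*$ for the corresponding adjoint, and choose root vectors with $[E_\alpha,E_\alpha^*]=\alpha$. If $t\,c(z)\neq0$, then after conjugating by $T$ and multiplying by a scalar we may assume that $Y=E_\gamma+\sum\sqrt{m_\beta}\,E_\beta$. Then $[Y,Y^*]=\gamma+\sum m_\beta\beta=0$. A nonzero normal operator is not nilpotent.

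\medskip\noindent\underline{The contradiction.}
Set $p=\langle\gamma,\eta\rangle=\sum m_\beta>0$. Consider polynomials in $t$ whose coefficients are $\gf$-valued holomorphic functions on the disc. Give $\gf_\alpha$ the weight $-\langle\alpha,\eta\rangle$, give $t$ the weight $p+1$, and give functions of $z$ the weight $0$. In \eqref{eq:frame}, $\ad Y$ is homogeneous of weight $1$, and the two other terms do not increase the weight.

Since $\ad Y$ is not nilpotent, there is a homogeneous $v\in\gf$ such that $(\ad Y)^kv\neq0$ for all $k$. This vector is the component of $\nabla^kv$ whose weight exceeds that of $v$ by $k$. The weights occurring in $\gf$ are bounded, so the degree of $\nabla^kv$ in $t$ tends to infinity with $k$. As $\kappa$ does not depend on $t$, this contradicts Theorem~\ref{th:flow}.
\end{proof}

\subsection{End of the proof}

Let $\Phi$ have type $E$. By Proposition~\ref{prop:theta}, it is enough to find a trivial bundle $E(x)$. The number $\langle\gamma,\gamma\rangle$ is an even integer. Summing over the components of $\Psi$, we get
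$$
\langle\gamma,\gamma\rangle=\sum\frac{d(N-d)}N\leq\sum\frac N4\leq\sum\frac{N-1}2\leq4 .
$$
If it is $0$ or $2$, Proposition~\ref{prop:root} applies. Otherwise $\Phi=E_8$, the subsystem $\Psi$ consists of eight orthogonal pairs $\pm\beta_k$, and $\gamma=\frac12(\beta_1+\dots+\beta_8)$.

A root outside $\Psi$ has pairing $\pm1$ with exactly four of the $\beta_k$. After reflecting and renumbering, $\gamma_1=\frac12(\beta_1+\dots+\beta_4)$ is a root, and so is $\gamma_2=\gamma-\gamma_1$. Thus the roots in the spans of $\beta_1,\dots,\beta_4$ and of $\beta_5,\dots,\beta_8$ form two orthogonal subsystems $\Phi_1$ and $\Phi_2$ of type $D_4$.

For $j=1,2$, the projections of the $\mu_i$ to $\RR\Phi_j$ satisfy the hypotheses of Proposition~\ref{prop:root}, with the subsystem $\Psi\cap\Phi_j$ and the root $\gamma_j$. Choose flags giving trivial bundles for both groups of type $D_4$. Together they define $x\in X$ such that $E(x)$ reduces to the subgroup with root system $\Phi_1\cup\Phi_2$. The type of this reduction is orthogonal to $\Phi_1\cup\Phi_2$, hence zero. \qed

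\section{The proofs of the corollaries}\label{sec:cor}

\begin{proof}[Proof of Corollary~\ref{cor:frame}]
Take $\Psi=\{\pm\beta_k\}$. Condition \eqref{eq:sum} holds because $P=Q$ and $\Psi$ has rank $8$. In type $A_1$, the Horn condition is the stated polygon inequality. A component of type $A_1$ is always admissible: if its class is $1$, then some $\mu_i'$ is nonzero.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:small}]
Case (ii) is immediate, since (a) or (b) holds whenever $N\leq4$ and $d\neq0$.

For (i), consider a component of type $A_2$ on which no $\mu_i'$ has distinct coordinates. Each of the three filtrations of $\CC^3$ then has at most one proper nonzero step. A vector space with three subspaces is a direct sum of such objects of dimension at most two. So $\CC^3$ has a filtered direct summand of dimension one. Applying \eqref{eq:ss} to it and to its complement shows that its degree is $d/3$. Hence $d=0$, and the component is admissible.
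\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pieri}]
Take $\Psi=A_8$ and the weights $(\lambda,\mu,-\nu)$. By the interlacing inequalities, a Hermitian matrix with spectrum $\lambda$ can be changed into one with spectrum $(\nu_k+c)$ by adding a positive semidefinite matrix of rank one, whose trace is then $9c$. This is the Horn condition. The component is admissible by (c). Theorem~\ref{th:main} gives an invariant in $V(\lambda)\otimes V(\mu)\otimes V(\nu)^*$.
\end{proof}

\end{document}
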